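# Affine frames, and homology stability over rings with many units

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Schlichting's stability theorems for unstable Quillen $K$-groups and for the homology of elementary and special linear groups over rings with many units. It compares the action of $GL_n$ on all frames with the action of the affine group on the frames in an affine hyperplane, and it computes no differentials. The same comparison shortens the identification of the first obstruction to stability with Milnor–Witt $K$-theory.

## 1. Introduction

The aim of this paper is to simplify the proof of the main theorem of [Sch17], which settles a conjecture of Bass for rings with many units.

Following [NS89], a ring $A$ has *many units* if for every $m$ there are central elements $a_1,\dots,a_m$ such that all sums $a_J=\sum_{j\in J}a_j$ with $J\ne\emptyset$ are invertible. Write $\operatorname{sr}(A)$ for the stable rank of $A$, and form plus-constructions with respect to maximal perfect subgroups.

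**Theorem 1.1** (Theorem 3.6; [Sch17, Theorem 1.1]). *If $A$ has many units, then*
$$\pi_iBGL_{n-1}^+(A)\to\pi_iBGL_n^+(A)$$
*is onto for $n\ge i+\operatorname{sr}(A)$ and bijective for $n\ge i+\operatorname{sr}(A)+1$.*

For commutative noetherian rings this gives the range predicted in [Bas73, Conjecture XVI]. The results of van der Kallen [vdK80] and Suslin [Sus82] for general rings need $n$ to be about $2i$. We deduce Theorem 1.1 from the following form of Schlichting's homological result.

**Theorem 1.2** (Theorem 3.3). *If $A$ has many units and $M$ is a $K_1(A)$-module, then*
$$H_i(GL_n(A),GL_{n-1}(A);M)=0\qquad\text{for } i\le n-\operatorname{sr}(A).$$

The case $M=\mathbb Z$ is due to Nesterenko and Suslin [NS89]; we do not use it. Other choices of $M$ give stability for the elementary and special linear groups [Sch17, Theorems 1.3 and 1.4]; see Theorem 3.5. Approaches through $E_k$-cells [GKRW20], [BMS24] give stability of the same slope for $GL_n$, with constant coefficients and under other hypotheses on the ring.

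The proofs in [NS89], [HT10] and [Sch17] determine the spectral sequence for the action on frames. One computes $d^1$, constructs a map from the spectral sequence of rank $n-2$, and shows inductively that the higher differentials vanish. In [Sch17] one must also localize at a suitable element of a group ring, and prove acyclicity for a modified complex of frames.

We need none of these steps. The affine group acts on the frames lying in the hyperplane $x_n=1$, and its stabilizers have *the same* Levi factors as those of $GL_n$ acting on all frames. So the two actions have the same equivariant homology in a range, whatever the differentials may be. This proves Theorem 1.2 when a fixed power of every central unit acts trivially on $M$. Nakayama's argument removes that restriction.

Sections 2 and 3 contain the whole proof. Beyond standard homological algebra and topology, they use only Theorem 3.1, which collects classical results valid for all rings of finite stable rank. These results are also used in [Sch17]. From van der Kallen's connectivity theorem we take both the linear and the affine case.

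Sections 4 and 5 are not needed for the theorems above. They apply the same comparison to the other homological result of [Sch17].

**Theorem 1.3** (Theorem 5.7; [Sch17, Theorems 1.2 and 1.5]). *Let $A$ be a commutative local ring with infinite residue field, and let $n\ge2$. Then*
$$\pi_n(BGL_n^+A,BGL_{n-1}^+A)\cong H_n(SL_nA,SL_{n-1}A)\cong K_n^{MW}(A).$$
*If $n$ is even, $H_n(SL_nA)$ maps onto the relative homology group.*

The homological statement goes back to Hutchinson and Tao [HT10] for fields of characteristic zero. In our proof, decomposability follows from one identity of chains, and the Steinberg relation from a few triangles in the plane. The centrality theorem of [Sch17, §5.4] is not needed. We do not revisit prestability or Euler classes [Sch17, §§5.5 and 6].

Several ideas are borrowed.

- Killing the homology of unipotent radicals with central elements goes back to Quillen, Suslin [Sus84] and [NS89]. The alternating sum in Lemma 2.1 is that of [Sch17, §2]; see also [Sch22]. We prove its vanishing by the cross-effect argument of Eilenberg and Mac Lane [EM54].
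- Frames in an affine hyperplane are an auxiliary device in [vdK80]. Over infinite fields, Gerdes [Ger91] relates affine configurations to the homology of $GL_n$. These are the closest antecedents of our comparison that we know.
- That powers of units annihilate relative homology in two steps is used, for other purposes, in [Sch17, §5].
- Section 4 condenses [Sch17, §4] and [Mor12, Chapter 3]. The algebra of cycles and Lemma 5.2 are adapted from [NS89, §3] and [Sch17, §5.2]. The three-term relation in Lemma 5.4 is related to one in [Maz05].

**Conventions.** Rings are non-zero, associative and unital. We write $G_n=GL_n(A)$, and $\det:G_n\to K_1(A)$ for the canonical map. Coefficients are right modules, and a $K_1(A)$-module is a $G_n$-module through $\det$. For a complex $C$ of left $G$-modules put
$$H_i(G;M,C)=H_i(M\otimes^L_GC).$$
We freely use Shapiro's lemma, and the fact that central elements of $G$ act trivially on $H_*(G;M)$. A map of graded groups is *$k$-connected* if it is bijective in degrees $<k$ and onto in degree $k$. Numbering in [Sch17] refers to the arXiv version.

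## 2. Affine groups and central units

Let $V$ be a module over the center of a ring $A$. A central element $a$ induces an endomorphism $a_*$ of the homology of the additive group $V$.

**Lemma 2.1.** *Let $d,j\ge1$ and $m>dj$. For central $a_1,\dots,a_m\in A$ and any abelian group $M$,*
$$\sum_{\emptyset\ne J\subset\{1,\dots,m\}}(-1)^{|J|}(a_J^d)_*=0\qquad\text{on }H_j(V;M).$$

*Proof.* The term $J=\emptyset$ is zero, so we may include it. Put $T=\{1,\dots,m\}^d$. Multiplication by $a_J^d$ factors as
$$V\xrightarrow{f}V^T\xrightarrow{p_J}V^T\xrightarrow{\text{sum}}V.$$
Here $f(v)=(a_{t_1}\cdots a_{t_d}v)_{t\in T}$, and $p_J$ is the identity on the factors with $t\in J^d$ and zero on the others. It suffices to show that $\sum_J(-1)^{|J|}(p_J)_*=0$ on $H_j(V^T;M)$.

By the Eilenberg–Zilber theorem, this group is computed, naturally in each factor, by $M\otimes\bigotimes_{t\in T}\bar B(V)$, where $\bar B$ is the normalized bar complex. A homogeneous pure tensor of degree $j$ has at most $j$ factors of positive degree. Their indices $t$ involve a set $J_0$ of at most $dj<m$ numbers. The map $p_J$ fixes the tensor if $J\supset J_0$ and kills it otherwise. Since $J_0$ is a proper subset, $\sum_{J\supset J_0}(-1)^{|J|}=0$. ∎

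**Proposition 2.2.** *Let $A$ have many units, let a group $G$ act linearly on $V$, and let $M$ be a $G$-module. Suppose there is $d\ge1$ with the following property: for every central unit $a$, some central element $z_a\in G$ acts as $a^d$ on $V$ and trivially on $M$. Then*
$$H_*(G;M)\xrightarrow{\ \cong\ }H_*(V\rtimes G;M).$$

*Proof.* By the Hochschild–Serre spectral sequence it is enough that $H_*(G;H_j(V;M))=0$ for $j\ge1$. Take $m>dj$ and central $a_1,\dots,a_m$ with all $a_J$ invertible. Each $(a_J^d)_*$ is the action of a central element of $G$, so it induces the identity on $H_*(G;H_j(V;M))$. The sum in Lemma 2.1 therefore induces both $0$ and $\sum_{J\neq\emptyset}(-1)^{|J|}=-1$. ∎

## 3. Stability in homology and homotopy

Let $r=\operatorname{sr}(A)$, which we may assume finite. A *$q$-frame* in $A^n$ is a left invertible $n\times q$ matrix, regarded as a sequence of columns. Let $U_q$ be the set of $q$-frames, and $U'_q\subset U_q$ the set of those with last row $(1,\dots,1)$. Put
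$$C_p=\mathbb Z[U_{p+1}],\qquad C'_p=\mathbb Z[U'_{p+1}]\qquad(p\ge0).$$
With the alternating sum of the omissions of a column as differential, these are complexes $C'\subset C$ augmented over $\mathbb Z$.

**Theorem 3.1** (Bass, Vaserstein, van der Kallen). *Let $A$ be any ring of finite stable rank $r$.*

1. *For $m>r$, the group $G_m$ is transitive on unimodular columns. Hence, by induction on $q$, the group $G_n$ is transitive on $U_q$ for $q\le n-r$.*
2. *The map $G_m\to K_1(A)$ is onto for $m\ge r$, and has kernel $E_m(A)$ for $m>r$.*
3. *The reduced homology of $C$ vanishes in degrees $\le n-r-1$, and that of $C'$ in degrees $\le n-r-2$.*

For (1) and (2) see [Bas64] and [Vas69]. Part (3) is [vdK80, Theorem 2.6(i)], restated in [MvdK02]: for $\delta\in\{0,1\}$, the poset of frames with columns in $A^l+e_{l+1}\delta$ is $(l-r-1)$-connected. We take $(l,\delta)=(n,0)$ and $(n-1,1)$. The two posets are the face posets of the semi-simplicial sets with chain complexes $C$ and $C'$.

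Fix $n>r$, and put $k=n-r$ and $d=n(n-1)$. Let $\Lambda=\mathbb Z[K_1(A)]$, and let $\mathfrak a\subset\Lambda$ be the ideal generated by the elements $\det(a)^d-1$ for central units $a$.

**Proposition 3.2.** *Let $A$ have many units, and let $M$ be a $\Lambda/\mathfrak a$-module. Then $H_*(G_{n-1};M)\to H_*(G_n;M)$ is $k$-connected.*

*Proof.* Let $P=A^{n-1}\rtimes G_{n-1}$ be the subgroup of matrices in $G_n$ with last row $(0,\dots,0,1)$. The scalar matrices $a^{\pm d}$, of any size, act trivially on $M$. So Proposition 2.2 lets us replace $G_{n-1}$ by $P$. The group $P$ preserves $C'$, and the augmentations give a commutative square
$$\begin{array}{ccc}H_*(P;M,C')&\xrightarrow{\ \varphi\ }&H_*(G_n;M,C)\\ {\scriptstyle\varepsilon'}\downarrow&&\downarrow{\scriptstyle\varepsilon}\\ H_*(P;M)&\xrightarrow{\ \iota\ }&H_*(G_n;M).\end{array}$$
By Theorem 3.1(3), $\varepsilon$ is $k$-connected and $\varepsilon'$ is onto in degrees $<k$. If $\varphi$ is $k$-connected, then so is $\iota\varepsilon'=\varepsilon\varphi$, and hence so is $\iota$.

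Filter $C'$ and $C$ by degree. The cone of the map inducing $\varphi$ is acyclic in degrees $\le k$ provided that
$$\varphi_q:H_*(P;M,\mathbb Z[U'_q])\to H_*(G_n;M,\mathbb Z[U_q])$$
is bijective for $1\le q\le k$, and onto in degree $0$ for $q=k+1$. We check these two conditions.

Let $1\le q\le k$. An element of $U'_q$ amounts to a point $v_1$ of the hyperplane together with the $(q-1)$-frame $(v_2-v_1,\dots,v_q-v_1)$ in $A^{n-1}$. So by Theorem 3.1(1), $P$ is transitive on $U'_q$ and $G_n$ is transitive on $U_q$. The stabilizer in $G_n$ of the frame $(e_n,e_n+e_{n-1},\dots,e_n+e_{n-q+1})$ consists of the matrices
$$\begin{pmatrix}g&0\\X&1_q\end{pmatrix},\qquad g\in G_{n-q},\quad X\in M_{q,n-q}(A).$$
Its stabilizer in $P$ consists of those for which the last row of $X$ vanishes. By Proposition 2.2 with $z_a=a^{-d}1_{n-q}$, the inclusion of $G_{n-q}$ in either stabilizer is an isomorphism on homology. Thus $\varphi_q$ is bijective.

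For $q=k+1$ it suffices that every $G_n$-orbit in $U_q$ meets $U'_q$. Given $v\in U_q$, we may assume $v_1=e_n$, because $n>r$. As $v$ is left invertible, there is a row $\lambda$ with $\lambda v=(1,\dots,1)$. Its last entry is $1$, so it is the last row of some $g\in G_n$. Then $gv\in U'_q$. ∎

**Theorem 3.3.** *If $A$ has many units and $M$ is a $K_1(A)$-module, then $H_i(G_n,G_{n-1};M)=0$ for $i\le n-r$.*

*Proof.* Relative $H_0$ always vanishes, so assume $n>r$. Let $B$ be the relative bar complex of $(G_n,G_{n-1})$ with coefficients in $\Lambda$. It is a non-negatively graded complex of free $\Lambda$-modules, and $B\otimes_\Lambda M$ computes $H_*(G_n,G_{n-1};M)$. Consequently, if $B$ is acyclic in degrees $<i$, then
$$H_i(G_n,G_{n-1};M)=H_i(B)\otimes_\Lambda M.\tag{3.1}$$
For $m=n$ and $m=n-1$, the element $\det(a)^d$ is the class of the central matrix $a^{d/m}1_m$. Hence $\mathfrak a$ annihilates $H_*(G_m;\Lambda)$, and the long exact sequence gives
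$$\mathfrak a^2H_*(B)=0.\tag{3.2}$$
Let $i\le k$, and assume inductively that $B$ is acyclic in degrees $<i$. Proposition 3.2 and (3.1), with $M=\Lambda/\mathfrak a$, give
$$H_i(B)=\mathfrak aH_i(B)=\mathfrak a^2H_i(B)=0.$$
So $B$ is acyclic in degrees $\le k$, and (3.1) finishes the proof. ∎

**Lemma 3.4.** *If $A$ has many units and $m>r$, then $H_*(G_m;\Lambda)=H_*(E_m(A))$, and $E_m(A)$ is the maximal perfect subgroup of $G_m$.*

*Proof.* The first claim follows from Theorem 3.1(2) and Shapiro's lemma. Theorem 3.3 then gives $H_1(E_m(A))\cong H_1(E_{m+1}(A))$. The latter group is zero because $m+1\ge3$. So $E_m(A)$ is perfect, and $G_m/E_m(A)$ is abelian. ∎

**Theorem 3.5.** *If $A$ has many units, then $H_i(E_{n-1}(A))\to H_i(E_n(A))$ is onto for $n\ge i+r$ and bijective for $n\ge i+r+1$. If $A$ is also commutative and $n\ge2$, the same holds for $H_i(SL_{n-1}(A))\to H_i(SL_n(A))$.*

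*Proof.* For the elementary groups, the case $i=0$ is trivial and the case $i=1$ follows from their perfectness. If $i\ge2$ then $n-1>r$, so Lemma 3.4 reduces the claim to Theorem 3.3 with $M=\Lambda$. For the special linear groups take $M=\mathbb Z[A^*]$, with the action through the usual determinant. ∎

**Theorem 3.6.** *If $A$ has many units, then $\pi_iBG_{n-1}^+\to\pi_iBG_n^+$ is onto for $n\ge i+r$ and bijective for $n\ge i+r+1$.*

*Proof.* For $m>r$ we have $\pi_1BG_m^+=K_1(A)$, by Lemma 3.4. Together with the surjectivity of $G_r\to K_1(A)$, this settles $i\le1$.

If $i\ge2$, both spaces have fundamental group $K_1(A)$. The plus-construction preserves homology with local coefficients, so the relative homology of their universal covers is $H_*(G_n,G_{n-1};\Lambda)$. By Theorem 3.3 and the relative Hurewicz theorem, $\pi_j(BG_n^+,BG_{n-1}^+)=0$ for $j\le n-r$. ∎

## 4. A presentation of Milnor–Witt $K$-theory

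*From now on, $A$ is a commutative local ring with infinite residue field.*

Thus $A$ has many units, $r=1$ and $\Lambda=\mathbb Z[A^*]$. Write $\langle a\rangle\in\Lambda$ for the element given by a unit $a$, and $\bar a$ for its residue class. Put $\langle\!\langle a\rangle\!\rangle=\langle a\rangle-1$ and $h=1+\langle-1\rangle$. Regarded as an element of the augmentation ideal $I$, the difference $\langle a\rangle-1$ is written $[a]$.

Let $\hat K$ be the tensor algebra of $I$ over $\Lambda$, modulo the relations $[a][1-a]=0$ for $a,1-a\in A^*$. In $I$ we have
$$[ab]=[a]+\langle a\rangle[b],\qquad\langle\!\langle a\rangle\!\rangle[b]=\langle\!\langle b\rangle\!\rangle[a].\tag{4.1}$$
In particular, for a $\Lambda$-linear map on $I$, the units $a$ such that $[a]$ is killed form a subgroup.

**Lemma 4.1.** *In $\hat K$ we have*
$$[b][a]=-\langle-1\rangle[a][b],\qquad h\langle\!\langle a\rangle\!\rangle[b][c]=0,\qquad\langle\!\langle a^2\rangle\!\rangle[b][c]=0.$$

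*Proof.* Put $f(a)=[a][-a]$ and $g(a,b)=\langle-1\rangle[a][b]+[b][a]$. If $\bar a\ne1$, then $f(a)=0$, since $-a=(1-a)/(1-a^{-1})$. Expanding with (4.1) gives
$$f(ab)=f(a)+\langle a^2\rangle f(b)+\langle a\rangle g(a,b).$$
So $g(a,b)=0$ if $\bar a,\bar b,\bar a\bar b\ne1$. A subgroup of $A^*$ containing all units outside finitely many residue classes is $A^*$. Applying this first to $b$ and then to $a$ gives $g=0$. The displayed formula then gives $f=0$, and hence $[a][a]=[a][-1]$.

By (4.1), $\langle\!\langle a\rangle\!\rangle[b][c]$ is symmetric in $a,b,c$. Since $g=0$, it is killed by $h$. Finally,
$$\langle\!\langle a\rangle\!\rangle^2[b][c]=\langle\!\langle b\rangle\!\rangle\langle\!\langle c\rangle\!\rangle[a][a]=\langle\!\langle-1\rangle\!\rangle\langle\!\langle a\rangle\!\rangle[b][c].$$
As $\langle\!\langle a^2\rangle\!\rangle=(2+\langle\!\langle a\rangle\!\rangle)\langle\!\langle a\rangle\!\rangle$, we get $\langle\!\langle a^2\rangle\!\rangle[b][c]=h\langle\!\langle a\rangle\!\rangle[b][c]=0$. ∎

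The ring $K^{MW}(A)$ has generators $[a]$ in degree $1$ and a central generator $\eta$ in degree $-1$. Its relations are
$$[a][1-a]=0,\qquad[ab]=[a]+[b]+\eta[a][b],\qquad\eta(2+\eta[-1])=0.$$

**Proposition 4.2.** *For $n\ge2$ we have $\hat K_n\cong K_n^{MW}(A)$.*

*Proof.* In $K^{MW}(A)$ put $\langle a\rangle=1+\eta[a]$. By the second relation these elements are central and multiplicative in $a$, and $\langle-1\rangle[1]=0$. By the third, $\langle-1\rangle^2=1$. So $[1]=0$, and we obtain a $\Lambda$-algebra map $\hat K\to K^{MW}(A)$ which is onto in positive degrees.

Define a left inverse in degree $n$ by
$$\eta^m[u_1]\cdots[u_{m+n}]\mapsto\langle\!\langle u_1\rangle\!\rangle\cdots\langle\!\langle u_m\rangle\!\rangle[u_{m+1}]\cdots[u_{m+n}].$$
For $m\ge1$ the right side is symmetric in all the $u_i$, so we may choose which $n$ of them stay in single brackets. Multiples of the first relation go to zero: keep $a$ and $1-a$ in single brackets. Multiples of the second go to zero by (4.1), and multiples of the third by Lemma 4.1. ∎

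## 5. The first obstruction to stability

Fix $n\ge2$, keep $d$ and $\mathfrak a$ from Section 3, and put $R=\Lambda/\mathfrak a^2$. By (3.1) and (3.2),
$$H_n(SL_nA,SL_{n-1}A)=H_n(G_n,G_{n-1};R).\tag{5.1}$$
We will apply Proposition 2.2 with $z_a$ a scalar matrix $a^{\pm d}$, and with coefficients $R$, possibly twisted by a sign. This is legitimate by the five lemma, since the proposition applies to $\mathfrak a/\mathfrak a^2$ and to $\Lambda/\mathfrak a$.

### 5.1. Cycles modulo affine cycles

Let $V$ be free of rank $m$. Consider the exterior algebra over $\mathbb Z$ on symbols $(v)$ of degree $1$, for $v\in V$, with the derivation $\partial(v)=1$. A *simplex* is a product $(v_1)\cdots(v_q)$ whose vertices $v_i$ are part of a basis; we allow $q=0$. We use three subcomplexes.

- $C(V)$ is spanned by all simplices.
- $C(V,\lambda)$, for a surjective linear form $\lambda$, is spanned by the simplices in the hyperplane $\lambda=1$.
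- $C(V;L)$, for a summand $L$, is spanned by the simplices which project to simplices of $V/L$.

Each is exact below its top degree. Indeed, a cycle $z$ of lower degree equals $\partial((w)z)$, where $w$ avoids finitely many proper subspaces modulo the maximal ideal and, in the second case, is rescaled so that $\lambda(w)=1$. Write $Z(V)$, $Z(V,\lambda)$ and $Z(V;L)$ for the groups of top-degree cycles.

Put $S_m=R\otimes_{G_m}Z(A^m)$. Let $N_m$ be its quotient by the $R$-span of all the $Z(A^m,\lambda)$.

**Lemma 5.1.** *For $m\ge1$ we have $H_m(G_m,G_{m-1};R)\cong N_m$. The map from $H_m(G_m;R)$ to this group is induced by the inclusion $\mathbb Z=C_0(A^m)\subset C(A^m)$.*

*Proof.* Let $\lambda$ be the last coordinate on $V=A^m$, and $P$ its stabilizer. As before, we may replace $G_{m-1}$ by $P$.

For $1\le q\le m$, the groups $G_m$ and $P$ are transitive on the vertex sets of degree $q$ simplices of $C(V)$ and $C(V,\lambda)$, respectively. Take such a set in $\lambda=1$, with span $L$, and a complement $Q\subset\ker\lambda$ of $L$. The two stabilizers are
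$$\operatorname{Hom}(Q,W)\rtimes(\Sigma_q\times GL(Q)),\qquad W=L\ \text{ and }\ W=L\cap\ker\lambda.$$
By Proposition 2.2 they have the same homology with coefficients in $R\otimes\mathrm{sign}$. So only $q=0$ contributes to the cone of
$$R\otimes_P^LC(V,\lambda)\to R\otimes^L_{G_m}C(V),$$
and this cone computes $H_*(G_m,P;R)$. Both complexes are acyclic below degree $m$. Hence the $m$-th homology of the cone is the cokernel of $R\otimes_PZ(V,\lambda)\to S_m$. This is $N_m$, because $G_m$ is transitive on surjective forms. ∎

An *orientation* of $V$ is a generator $\omega$ of $\bigwedge^mV$. With an orientation chosen, a cycle in $Z(V)$ has a well-defined class in $S_m$. Exterior multiplication makes $S=\bigoplus S_m$ a graded $R$-algebra, in which homogeneous elements commute up to a power of $-\langle-1\rangle$. We have $S_0=R$ and $S_1=R\otimes_\Lambda I$, where $[a]$ is the class of $(a)-(1)$.

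**Lemma 5.2.** *Let $y\in Z(L)$, and let $\tilde z\in Z(V;L)$ have image $z\in Z(V/L)$. For compatible orientations, the class of $y\tilde z$ is the product of the classes of $y$ and $z$.*

*Proof.* Write $V=L\oplus Q$, and let $\Gamma=\operatorname{Hom}(Q,L)\rtimes GL(Q)$ be the group fixing $L$ pointwise. The groups $GL(Q)$ and $\Gamma$ are transitive on the vertex sets of each size in $C(Q)$ and $C(V;L)$, respectively. Take such a set in $Q$, with span $Q_1$ and complement $Q_2$. Its stabilizers are
$$\operatorname{Hom}(Q_2,W)\rtimes(\Sigma_q\times GL(Q_2)),\qquad W=Q_1\ \text{ and }\ W=L\oplus Q_1.$$
Proposition 2.2 shows that $H_*(GL(Q);R,C(Q))\to H_*(\Gamma;R,C(V;L))$ is bijective. In the lowest non-zero degree this says that
$$R\otimes_{GL(Q)}Z(Q)\cong R\otimes_\Gamma Z(V;L).$$
Projection to $Q$ is a left inverse, hence the inverse. So $\tilde z$ and $z$ agree in the group on the right. Now multiply by $y$, which is $\Gamma$-invariant. ∎

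### 5.2. Generators and the Steinberg relation

For a simplex $\alpha$ of top degree, let $\lambda_\alpha$ be the linear form equal to $1$ on its vertices. Call $w$ *generic* for $\alpha$ if its coordinates in the basis $\alpha$ and their sum $\lambda_\alpha(w)$ are units. Any finitely many $\alpha$ have a common generic vector.

**Lemma 5.3.** *The module $N=\bigoplus N_m$ is a quotient algebra of $S$, and it is generated by $N_1$ over $R$.*

*Proof.* Let $y\in Z(L,\lambda)$ and $z\in Z(Q)$. Choose $e\in L$ with $\lambda(e)=1$, and translate all vertices of $z$ by $e$. By Lemma 5.2 this does not change the class of $yz$, and the new product lies in $Z(L\oplus Q,\lambda\oplus0)$. So the kernel of $S\to N$ is an ideal.

Let $z=\sum n_\alpha\alpha\in Z(A^m)$ with $m\ge1$. Choose $w$ generic for all $\alpha$, and put $w_\alpha=w/\lambda_\alpha(w)$. Since $\partial z=0$,
$$z=\sum n_\alpha\bigl(\alpha-(w_\alpha)\partial\alpha\bigr)+\sum n_\alpha\bigl((w_\alpha)-(w)\bigr)\partial\alpha.$$
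The terms of the first sum lie in the groups $Z(A^m,\lambda_\alpha)$. Those of the second have classes in $S_1S_{m-1}$, by Lemma 5.2 with $L=Aw$. ∎

**Lemma 5.4.** *If $a,1-a\in A^*$, then $[a][1-a]=0$ in $N_2$.*

*Proof.* By Lemma 5.1 and (3.1), $N_2=H_2(SL_2A)\otimes_\Lambda R$. Squares are determinants of scalar matrices, so they act trivially on $N_2$.

Write $\Delta(u,v,w)\in N_2$ for the class of $\partial((u)(v)(w))$, and put $c=\Delta(e_1,e_2,e_2+e_1)$. For a unit $t$,
$$\Delta(tu,v,w)-\Delta(u,v,w)\ \text{ is the class of }\ -\bigl((tu)-(u)\bigr)\bigl((w)-(v)\bigr).\tag{5.2}$$
By Lemma 5.2 this vanishes if $w\equiv v$ modulo $Au$. Thus for every basis $u,v$,
$$\Delta(u,v,v+tu)=\Delta(tu,v,v+tu)=\langle t\det(u,v)\rangle c.\tag{5.3}$$

Choose a square $x\in A^*$ with $\bar x\neq1$, and put $v_s=e_2+se_1$. The cycle $y=\partial((v_0)(v_1)(v_x))$ lies on an affine line, so its class is zero. Expanding $y=\partial((e_1)y)$ with (5.3) gives
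$$0=(\langle x-1\rangle-\langle x\rangle+1)c=\langle x-1\rangle c.$$
Hence $c=0$, and all the classes (5.3) vanish.

Now let $w=ae_1+(1-a)e_2$. Then $\Delta(e_1,e_2,w)=0$ because the three vertices lie on an affine line. Also $\Delta(ae_1,e_2,w)=-\Delta(e_2,ae_1,w)=0$ by (5.3). By (5.2) and Lemma 5.2, the difference of these two classes is $-[a][1-a]$. ∎

We have obtained a surjective map of $\Lambda$-algebras
$$\Phi:\hat K\to N,\qquad[a]\mapsto[a].$$

### 5.3. The inverse map

Write $\{a\}=[a^{-1}]$. For an oriented module $(V,\omega)$ and a unimodular vector $u$, let $\omega/u$ be the orientation of $V/Au$ with $\omega=u\wedge(\omega/u)$.

**Proposition 5.5.** *There is a unique family of additive maps $T_\omega:Z(V)\to\hat K_m$, for oriented modules $(V,\omega)$ of rank $m\geq 0$, with the following properties. If $V=0$, so that $\omega\in A^*$, then $T_\omega(1)=\langle\omega\rangle^{-1}$. If $m\geq 1$ and $u$ is generic for $\alpha$, then*
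$$T_\omega(\alpha-(u)\partial\alpha)=\tau(u,\alpha):=\{\lambda_\alpha(u)\}\,T_{\omega/u}(\partial\alpha\bmod u).\tag{5.4}$$

*Proof.* We use induction on $m$. Extend $\tau$ linearly in its second argument. For a cycle $z$, formula (5.4) forces $T_\omega(z)=\tau(u,z)$ whenever $u$ is generic for all simplices of $z$. This gives uniqueness. It also shows that $T$ is compatible with isomorphisms, and that $T_{a\omega}=\langle a\rangle^{-1}T_\omega$.

For $m=1$, the map $\sum n_v(v)\mapsto\sum n_v\langle v/\omega\rangle\in I$ satisfies (5.4). For $m\ge2$ we claim that if $u$ is generic for $\alpha$, then
$$\tau(w,\alpha)-\tau(u,\alpha)=\tau(w,(u)\partial\alpha)\tag{5.5}$$
for all $w$ at which certain finitely many surjective linear forms take unit values. The claim implies that $\tau(u,z)$ is independent of $u$ for a cycle $z$, since two choices can be compared with a common $w$. The resulting map $T_\omega$ is additive, and (5.5) says that it satisfies (5.4).

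To prove the claim, write $\partial\alpha=\sum\beta$ as a sum of signed simplices. Let $b_i$ be the vertices of $\beta$, and write $w=cu+\sum c_ib_i$. We require that $w$ be generic for $\alpha$ and for every $(u)\beta$, and that every $p=p_\beta=\sum c_i$ be a unit. Put $q=q_\beta=-p/c$. Then $w$ is generic for $\beta$ modulo $u$, with coordinate sum $p$. Likewise $u$ is generic for $\beta$ modulo $w$, with coordinate sum $q$.

Any form $\lambda$ equal to $1$ on $\beta$ satisfies $\lambda(w)/p+\lambda(u)/q=1$. If $\lambda(w)$ and $\lambda(u)$ are units, the Steinberg relation and (4.1) give
$$\bigl(\{\lambda(w)\}-\{p\}\bigr)\bigl(\{\lambda(u)\}-\{q\}\bigr)=0.\tag{5.6}$$

Put $x=\lambda_\alpha(w)$, $y=\lambda_\alpha(u)$ and $t_\beta=T_{(\omega/w)/u}(\partial\beta\bmod w,u)$. By induction and Lemma 4.1,
$$\tau(w,\alpha)=\sum\{x\}\{q\}t_\beta,\qquad\tau(u,\alpha)=\sum\{y\}\{p\}\langle-1\rangle t_\beta=-\sum\{p\}\{y\}t_\beta.$$
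Apply (5.6) to $\lambda_\alpha$, and note that $\sum t_\beta=0$ because $\partial^2\alpha=0$. We get
$$\tau(w,\alpha)-\tau(u,\alpha)=\sum\bigl(\{x\}\{y\}+\{p\}\{q\}\bigr)t_\beta=\sum\{p\}\{q\}t_\beta.$$
Now take $\lambda=\lambda_{(u)\beta}$, so that $\{\lambda(u)\}=0$. By (5.4) in rank $m-1$ and by (5.6),
$$\tau(w,(u)\beta)=\{\lambda(w)\}\{q\}t_\beta=\{p\}\{q\}t_\beta.$$
Summing over $\beta$ proves (5.5). ∎

**Lemma 5.6.** *The map $T$ induces a left inverse of $\Phi:\hat K_n\to N_n$.*

*Proof.* We have $T_\omega(gz)=\langle\det g\rangle T_\omega(z)$. By Lemma 4.1, $\hat K_n$ is an $R$-module, as $d$ is even. If $z\in Z(V,\lambda)$, then all $\lambda_\alpha$ equal $\lambda$, so
$$T_\omega(z)=\{\lambda(u)\}T_{\omega/u}(\partial z\bmod u)=0.$$
Hence $T$ induces a $\Lambda$-linear map $N_n\to\hat K_n$.

It remains to show, for $V=Au\oplus V'$, $z\in Z(V')$ and $t\in A^*$, that
$$T_\omega\bigl(((tu)-(u))z\bigr)=[t]\,T_{\omega/u}(z).\tag{5.7}$$
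This is clear if $V'=0$. Otherwise write $z=\sum n_\beta\beta$, and choose $v\in V'$ generic for all $\beta$ and such that all $1-\lambda_\beta(v)$ are units. Then $u$ and $tu$ are generic for the simplices $\alpha=(v+u)\beta$, and $z=\sum n_\beta\,\partial((v+u)\beta)$. So it suffices to prove (5.7) with $\partial\alpha$ in place of $z$ on the left, and $\partial\alpha\bmod u$ on the right.

We have
$$((tu)-(u))\partial\alpha=(\alpha-(u)\partial\alpha)-(\alpha-(tu)\partial\alpha).$$
With $y=\lambda_\alpha(u)$, formula (5.4) sends this cycle to
$$\bigl(\{y\}-\langle t\rangle\{ty\}\bigr)T_{\omega/u}(\partial\alpha\bmod u)=[t]\,T_{\omega/u}(\partial\alpha\bmod u).\qquad∎$$

**Theorem 5.7.** *For $n\ge2$,*
$$\pi_n(BG_n^+,BG_{n-1}^+)\cong H_n(SL_nA,SL_{n-1}A)\cong K_n^{MW}(A).$$
*In particular, there is an exact sequence*
$$\pi_nBG_{n-1}^+\to\pi_nBG_n^+\to K_n^{MW}(A)\to\pi_{n-1}BG_{n-1}^+\to\pi_{n-1}BG_n^+.$$
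*For $n$ even, $H_n(SL_nA)\to H_n(SL_nA,SL_{n-1}A)$ is onto, and so $H_{n-1}(SL_{n-1}A)\cong H_{n-1}(SL_nA)$.*

*Proof.* The map $\Phi$ is onto, and it is injective in degree $n$ by Lemma 5.6. Together with (5.1), Lemma 5.1 and Proposition 4.2, this gives the second isomorphism. The groups $SL_mA$ are perfect for all $m\ge1$, so the first isomorphism is the Hurewicz map of the universal covers, as in Theorem 3.6.

The maps $H_m(G_m;\Lambda)\to N_m$ are induced by the unit $\mathbb Z\to C(A^m)$. They therefore carry cross products to products, up to sign. For $m=2$ the map is onto, because $N_2=H_2(SL_2A)\otimes_\Lambda R$. By Lemma 5.3 the even part of $N$ is generated by $N_2$. Hence the map is onto in every even degree, and the last claim follows from the long exact sequence and Theorem 3.3. ∎
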